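\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RS{{\mathrm{RS}}}
\newcommand\ORS{{\mathrm{ORS}}}

\title{A short proof of Pratt's theorem on\\ Ordered Ruzsa-Szemer\'edi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Recent algorithms for dynamic matching \cite{bg,akk} have update times governed by the density of Ordered Ruzsa-Szemer\'edi (ORS) graphs. Pratt \cite{pratt} proved that if there are ORS graphs with $\Omega(n^c)$ matchings of linear size, then for every fixed $\delta>0$ there are ordinary Ruzsa-Szemer\'edi (RS) graphs with $\Omega(n^{c(1-\delta)})$ matchings of linear size.

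We give a simpler proof, based on the same product construction. If matchings are viewed as matrices, then ORS means that $M_iM_jM_i=0$ for $i<j$, and RS means that $M_iM_jM_i=0$ for $i\ne j$. Passing from the first condition to the second takes one use of the rule for multiplying Kronecker products.
\end{abstract}

\section{Introduction}

How quickly can one maintain a $(1-\varepsilon)$-approximate maximum matching in an $n$-vertex graph whose edges are inserted and deleted over time? Behnezhad and Ghafari \cite{bg} tied this question to the following class of graphs. Here $V(M)$ is the set of vertices covered by a matching $M$.

\begin{definition}
An $(r,t)$-$\ORS$ graph is a union of matchings $M_1,\ldots,M_t$, with $r$ edges each, in which no edge of $M_j$ has both ends in $V(M_i)$ when $i<j$. Write $\ORS(n,r)$ for the largest $t$ attainable on $n$ vertices.
\end{definition}

Building on their algorithm, Assadi, Khanna, and Kiss \cite{akk} achieved update time $n^{o(1)}\cdot\ORS(n,\Theta_\varepsilon(n))$. Imposing the same condition in both directions gives the classical graphs of Ruzsa and Szemer\'edi \cite{rs}, in which every $M_i$ is an induced matching.

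\begin{definition}
An $(r,t)$-$\RS$ graph is a union of matchings $M_1,\ldots,M_t$, with $r$ edges each, in which no edge of $M_j$ has both ends in $V(M_i)$ when $i\ne j$. Write $\RS(n,r)$ for the largest $t$ attainable on $n$ vertices.
\end{definition}

Either condition forces the matchings to be edge-disjoint, so these agree with the usual definitions. A non-integer $r$ is rounded up. For small fixed $\varepsilon$, the results of \cite{fln} and \cite{bg} give
\[
n^{\Omega(1/\log\log n)}\le \RS(n,\varepsilon n)\le \ORS(n,\varepsilon n)\le o(n).
\]
These bounds leave room for a polynomial gap between $\RS$ and $\ORS$. Answering a question from \cite{bg}, Pratt showed that the gap in the exponent can be made arbitrarily small by shrinking the matchings by a constant factor.

\begin{theorem}[Pratt \cite{pratt}]\label{main}
Fix $\varepsilon,c,\delta>0$, and suppose that $\ORS(n,\varepsilon n)\ge\Omega(n^c)$. Then
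\[
\RS(n,\Theta(\varepsilon^{1/\delta}n))\ge\Omega(n^{c(1-\delta)}).
\]
\end{theorem}

As in Pratt's proof, the implied constants may depend on the fixed parameters, and the power of $\varepsilon$ that arises is $\varepsilon^{\lceil 1/\delta\rceil}$.

That proof is the only earlier one we know of. For each integer $s$, it forms the subgraph of a tensor power consisting of the edges whose matching indices add up to $s$. It splits these edges into classes, and shows by two separate arguments that each class is a matching and that it is induced. It then finds a good $s$ by pigeonhole, and reaches general $n$ by deleting vertices and bounding the damage to the matchings.

We keep Pratt's construction, namely products of matchings with a constant index sum, and simplify the argument. The main point is that inducedness is an equation between \emph{two} matchings, and that this equation factors over Kronecker products. So there is no ambient graph to define, decompose, or take induced subgraphs of. We also need neither the pigeonhole step nor the deletion step: one explicit sum suffices, and isolated vertices handle general $n$.

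\section{From $\ORS$ to $\RS$ via Kronecker products}

Identify a matching with its adjacency matrix. Thus a matching of size $r$ is a symmetric $0/1$ matrix with zero diagonal, at most one $1$ per row, and $2r$ ones in all. In particular, a Kronecker product of $k$ matchings of size $r$ is a matching of size $(2r)^k/2$.

The entries of $MM'M$ count the walks whose three steps lie in $M$, $M'$, $M$, in that order. The possible middle steps are exactly the edges of $M'$ with both ends in $V(M)$. Hence
\begin{equation}\label{zero}
MM'M=0\quad\Longleftrightarrow\quad\text{no edge of $M'$ has both ends in $V(M)$.}
\end{equation}

\begin{lemma}\label{aux}
If $\ORS(n,r)=t\ge1$, then $\RS(n^k,(2r)^k/2)\ge\binom{t+k-2}{k-1}$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
List the matchings of an $n$-vertex $(r,t)$-ORS graph in order as $M_0,\ldots,M_{t-1}$. For each of the $\binom{t+k-2}{k-1}$ tuples $a=(a_1,\ldots,a_k)$ of nonnegative integers with sum $t-1$, take the matching
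\[
N_a=M_{a_1}\otimes\cdots\otimes M_{a_k}.
\]
If $a\ne b$, then $a_i<b_i$ for some $i$, because the sums are equal. By \eqref{zero}, the $i$th factor of
\[
N_aN_bN_a=(M_{a_1}M_{b_1}M_{a_1})\otimes\cdots\otimes(M_{a_k}M_{b_k}M_{a_k})
\]
is zero. So $N_aN_bN_a=0$ for all $a\ne b$, and by \eqref{zero} the $N_a$ form an RS graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $k=\lceil1/\delta\rceil$, $m=\lfloor n^{1/k}\rfloor$, and $t=\ORS(m,\varepsilon m)\ge\Omega(n^{c/k})$. Apply Lemma~\ref{aux} and add $n-m^k$ isolated vertices. The result is an $n$-vertex RS graph with $\Omega(t^{k-1})\ge\Omega(n^{c(1-\delta)})$ matchings, each of size
\[
(2\lceil\varepsilon m\rceil)^k/2=(2^{k-1}+o(1))\,\varepsilon^kn=\Theta(\varepsilon^{1/\delta}n).\qedhere
\]
\end{proof}

The proof of Lemma~\ref{aux} works for any set of tuples in $\{0,\ldots,t-1\}^k$ with a common sum. Choosing the most frequent sum recovers the count $t^{k-1}/k$ of \cite[Lemma 2.1]{pratt}, which affects only the implied constant in Theorem~\ref{main}.

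Pratt traces the constant-sum idea to fast matrix multiplication, pointing to \cite[Lemma 3.4]{bcc} and \cite[Theorem 23]{cftz}. Equation \eqref{zero} is a matrix form of the familiar description of strong edge colorings by three-edge walks, and strong edge colorings of Kronecker products were studied by Togni \cite{togni}.

\end{document}
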